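\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\finthm}{\nopagebreak\hfill$\blacksquare$\par\medskip}
\newcommand{\finlem}{\nopagebreak\hfill$\square$\par\medskip}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\sloppy
\title{Contact $p$-spheres on boundaries of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We develop a surgery theory for contact $p$-spheres which works for every $p$, up to
a distance from the middle dimension that depends only on $p$. A $(2n-1)$-manifold $M$
bounding a handlebody of index at most $n-3$ carries a contact $2$-sphere if and only if
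$TM\oplus\R$ is quaternionic. For arbitrary $p$ we solve the existence problem for
parallelizable handlebodies in the analogous range, and for all handlebodies in a stable
range, where the only obstruction lies in real $K$-theory. By plumbing we also reach the
middle dimension. In particular, for every $p$ there are exotic spheres which carry
contact $p$-spheres.
\end{abstract}

\section{Introduction and generalities}

A contact $p$-sphere consists of $p+1$ forms all of whose non-trivial linear combinations
are contact forms. In dimension 3 these objects were introduced and studied by H.~Geiges
and J.~Gonzalo (see \cite{GG1,GG2}). M.~Zessin \cite{Ze} took up the question of their
existence in higher dimensions. He excluded the dimensions congruent to $1$ modulo $4$,
determined the largest possible $p$ on the standard spheres, and obtained contact
$2$-spheres from Sasakian $3$-structures. The related hypercontact structures were studied
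in \cite{GT}. To our knowledge, no topological existence theorem for contact $p$-spheres
with $p\geq2$ has been available above dimension~3.

For a single contact form, such theorems first came from surgery (C.~Meckert \cite{Me},
Y.~Eliashberg \cite{El}, A.~Weinstein \cite{We}, with applications in \cite{Ge,BCS}), and
the general case was settled in \cite{BEM}. Contact surgery requires an isotropic sphere.
For a contact $p$-sphere, the attaching sphere of a handle of index $j$ has to be
isotropic for $p+1$ forms at once. In dimension $2n-1$ this condition is overdetermined as
soon as $j$ exceeds roughly $4n/(p+3)$, and there is no Darboux theorem or Gray theorem to
rely on.

We get around this difficulty by deforming the contact $p$-sphere together with the
submanifold. It turns out that one Clifford module in the normal bundle is enough to
prescribe the induced forms within their homotopy class, however large the submanifold is.
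The proof alternates the spirals of J.~Nash \cite{Na} with the local flexibility of
M.~Gromov \cite{Gr} and of C.~B\"ar and B.~Hanke \cite{BH}. Each spiral changes the induced
forms by one term, and local flexibility then restores the normal module so that it can be
used again.

Paragraph \ref{ex} describes the linear models and paragraph \ref{stab} contains the
deformation theorem. The existence criteria are stated in paragraph \ref{two} for $p=2$ and
in paragraph \ref{allp} for all $p$, where we also check that they are necessary. Their
sufficiency is proved by surgery in paragraph \ref{constr}. Paragraphs \ref{plumb} and
\ref{middle} deal with handles of middle index. There we show that, in suitable dimensions,
all highly connected boundaries of parallelizable manifolds carry contact $p$-spheres, and
that all sufficiently connected Stein fillable manifolds do so up to rational homotopy. We
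do not solve the existence problem on arbitrary closed manifolds.

\vspace{0.4cm}
We first fix the terminology. Throughout, $p\geq1$ and $k=p+1$. For a form $\alpha$ with
values in $\R^k$ and $\lambda\in\R^k$ we write $\alpha_\lambda=\sum\lambda_i\alpha_i$.

\begin{defi} ---
A \emph{contact $p$-sphere} on $M^{2n-1}$ is a $1$-form $\alpha$ with values in $\R^k$ such
that $\alpha_\lambda$ is a contact form for all $\lambda\neq0$. A \emph{symbol} on a vector
bundle is a field $\Omega$ of alternating $2$-forms with values in $\R^k$. It is
\emph{regular} if $\Omega_\lambda$ is non-degenerate for all $\lambda\neq0$.
\end{defi}

Homotopies of regular symbols are always taken among regular symbols. Put
$\hT M=\R\,\partial_t\oplus TM$ and
$$\sigma(\alpha)=dt\wedge\alpha+d\alpha .$$
Then $\alpha$ is a contact $p$-sphere exactly when $\sigma(\alpha)$ is regular.

We use Gromov's theorem on open manifolds (see \cite{Gr} and \cite[\S7.2]{EM}). Let $Y$ be
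connected and non-compact, and consider an open differential relation which is invariant
under the diffeomorphisms of $Y$. Then the inclusion of its solutions into its formal
solutions is a weak homotopy equivalence. Moreover, let $A\subset Y$ be compact with
connected complement. Then a formal solution which is genuine near $A$ is homotopic to a
genuine one relative to a neighborhood of $A$. This applies to contact $p$-spheres, whose
formal solutions are, up to a contractible choice, the regular symbols on $\hT Y$. It also
applies to immersions whose tangent planes lie in a given open subset of a Grassmann bundle.

A \emph{handlebody of index $\leq j$} is a compact connected manifold with a handle
decomposition whose indices are at most $j$. Corners are always rounded.

\section{Clifford modules and the model handle}\label{ex}

By a \emph{module} we mean a Euclidean space $E$ with $k$ anticommuting orthogonal complex
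structures $J_1,\dots,J_k$. It carries
$$\Omega_E=\big(\la J_i\,\cdot\,,\cdot\,\ra\big)_{1\leq i\leq k},\qquad
\theta_E=\tfrac12\,\Omega_E(y,dy),\qquad d\theta_E=\Omega_E .$$
The symbol $\Omega_E$ is regular, and $\theta_E$ induces on the unit sphere the contact
$p$-sphere of \cite{Ze}. Let $d=d(p)$ be the dimension of an irreducible module $\Delta$.
One has
$$d(1)=d(2)=4,\qquad d(3)=\dots=d(6)=8,\qquad d(7)=16,\qquad d(8)=32,$$
and $d(p+8)=16\,d(p)$. Let $\bar\Delta$ be $\Delta$ with every $J_i$ replaced by $-J_i$.
Any module is a sum of copies of $\Delta$ and $\bar\Delta$ (see \cite{ABS}).

A subspace is \emph{isotropic} if all components of the symbol vanish on it. Lines are
isotropic, and so is the diagonal of $\Delta\oplus\bar\Delta$. Taking direct sums we get:
\begin{description}
\item[{\it i)}] every module of dimension $\mu d$ has an isotropic subspace of dimension
$\mu$;
\item[{\it ii)}] $\Delta^{\lceil\mu/2\rceil}\oplus\bar\Delta^{\lfloor\mu/2\rfloor}$ has an
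isotropic subspace of dimension $(\mu-1)\frac d2+1$.
\end{description}

\begin{defi} ---
A regular symbol over a connected base has \emph{type $j$} if its value at one point is
homotopic to a symbol isomorphic to $\Omega_G$, where $G$ is a module with an isotropic
subspace of dimension $j$.
\end{defi}

Let $\theta$ be a $1$-form with values in $\R^k$ such that $d\theta$ is regular. Its
Liouville vector fields $Z_\lambda$ are defined by
$Z_\lambda\lrcorner\,d\theta_\lambda=\theta_\lambda$.

\begin{lemma}\label{liouv} ---
Suppose that all $Z_\lambda$ are positively transverse to a cooriented hypersurface
$\Sigma$, and identify $\partial_t$ with a positive normal field $\nu$. Then the segment
from $\sigma(\theta|_\Sigma)$ to $d\theta$ consists of regular symbols. In particular
$\theta|_\Sigma$ is a contact $p$-sphere.
\end{lemma}

{\bf Proof:} The $\lambda$-component of a point of the segment is
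$dt\wedge(u\lrcorner\,d\theta_\lambda)|_\Sigma+d\theta_\lambda|_\Sigma$, where
$u=(1-s)Z_\lambda+s\nu$. This is the pull-back of $d\theta_\lambda$ by the isomorphism which
is the identity on $T\Sigma$ and sends $\partial_t$ to $u$.
\finlem

Let $T$ be an isotropic subspace of a module $G$, and write the points of $G$ as $x+y$ with
$x\in T$ and $y\in T^\perp$. Weinstein's handle \cite{We} has the following linear version:
\begin{equation}\label{eta}
\eta_G=\theta_G-\tfrac32\,d\big(\Omega_G(x,y)\big).
\end{equation}
For $|\lambda|=1$ we have $J_\lambda T\subset T^\perp$. Write $y=y'+y''$ with
$y'\in J_\lambda T$ and $y''\perp J_\lambda T$. The Liouville field of $(\eta_G)_\lambda$ is
$-x+2y'+\frac12y''$. It depends on $\lambda$, but it always satisfies
\begin{equation}\label{signs}
Z_\lambda|x|^2<0\quad(x\neq0),\qquad Z_\lambda|y|^2>0\quad(y\neq0).
\end{equation}
For a second module $E$ and the same $T$ we have $\eta_{G\oplus E}=\eta_G+\theta_E$.

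\section{Stabilized submanifolds}\label{stab}

We first show that, along a submanifold, everything except the induced form can be deformed
freely. The logarithmic cut-off at the end of the proof is the one used in \cite{BH}.

\begin{lemma}\label{germ} ---
Let $\alpha$ be a contact $p$-sphere on $M$, let $S\subset M$ be a submanifold, $K\subset S$
a compact set, and $\alpha'$ a contact $p$-sphere defined near $S$. Suppose that along $S$
there is a homotopy $\Omega^s$ from $\sigma(\alpha)$ to $\sigma(\alpha')$ whose restriction
to $\hT S$ is constant. Then $M$ carries a contact $p$-sphere equal to $\alpha'$ near $K$ and
to $\alpha$ outside any given neighborhood of $K$.
\end{lemma}

{\bf Proof:} Every symbol $\Theta$ along $S$ which vanishes on $\hT S$ equals
$\sigma(\gamma_\Theta)$ along $S$, for a $1$-form $\gamma_\Theta$ depending linearly on
$\Theta$. Indeed, choose a function $h$ which vanishes on $S$ and satisfies
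$dh=\partial_t\lrcorner\,\Theta$ along $S$. If $S$ is given locally by the equations $y_a=0$,
write $\Theta|_{TM}=\sum dy_a\wedge\gamma_a$. Patch the forms $\sum y_a\gamma_a$ by a
partition of unity and add $dh$.

Adding such corrections to $(1-s)\alpha+s\alpha'$, we obtain contact $p$-spheres $\alpha^s$
near $K$ with $\alpha^0=\alpha$, $\alpha^1=\alpha'$ and $\sigma(\alpha^s)=\Omega^s$ along
$S$. The form $\partial_s\alpha^s$ vanishes on $TS$, so along $S$ it equals $dh_s$ for some
$\R^k$-valued function $h_s$ vanishing on $S$. The bundle map $\alpha^s:TM\to\R^k$ is onto.
Let $r_s$ be a right inverse, and let $\varphi_s$ be the flow of $X_s=-r_s(h_s)$, cut off
outside a small neighborhood of $K$. At the points of $K$ we have $X_s=0$ and
$L_{X_s}\alpha^s=-dh_s$. Hence the contact $p$-spheres
$\tilde\alpha^s=\varphi_s^*\alpha^s$ all have the same value at each point of $K$. If $\rho$
is the distance to $K$, this gives $|\partial_s\tilde\alpha^s|\leq C\rho$.

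For every small $\varepsilon>0$ there is a smooth function $\tau:M\to[0,1]$ which equals $1$
near $K$, vanishes for $\rho\geq\varepsilon$, and satisfies $|d\tau|\leq\varepsilon/\rho$.
One obtains it by truncating and smoothing
$\frac\varepsilon2\log\frac{\varepsilon}{2\rho}$. The form $\tilde\alpha^{\tau}$ extends by
$\alpha$ to all of $M$, and
$$\sigma(\tilde\alpha^\tau)=\big(\sigma(\tilde\alpha^s)
+d\tau\wedge\partial_s\tilde\alpha^s\big)\big|_{s=\tau}.$$
The first term stays in a compact set of regular symbols and the second is $O(\varepsilon)$.
So $\tilde\alpha^\tau$ is a contact $p$-sphere for small $\varepsilon$. Its push-forward by
$\varphi_1$ has the required properties.
\finlem

\begin{defi} ---
Let $\alpha$ be a contact $p$-sphere on $M$ and let $E\neq0$ be a module. Let $K\subset M$ be
a compact connected submanifold with non-empty boundary, let $Y$ be $K$ with a small open
collar added, and let a tubular neighborhood $Y\times E\subset M$ be given. Put
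$\beta=\alpha|_Y$. We say that $K$ is \emph{stabilized by $E$} if, along $Y$, the symbol
$\sigma(\alpha)$ is homotopic to $\sigma(\beta)\oplus\Omega_E$ by a homotopy which is
constant on $\hT Y$.
\end{defi}

In that case $\beta$ is a contact $p$-sphere. The dimension of $E$ need not be related to
that of $K$.

\begin{theorem}\label{deform} --- Deformation theorem

Let $K\subset(M,\alpha)$ be stabilized by $E$, and let $\beta'$ be joined to
$\beta=\alpha|_Y$ by a path of contact $p$-spheres on $Y$. Then $M$ carries a contact
$p$-sphere equal to $\beta'+\theta_E$ near $K$ and to $\alpha$ outside any given
neighborhood of $K$.
\end{theorem}

{\bf Proof:} Along $Y$ we have $\sigma(\beta+\theta_E)=\sigma(\beta)\oplus\Omega_E$. By Lemma
\ref{germ} we may thus assume that $\alpha=\beta+\theta_E$ near $K$.

We first reduce to an elementary change of $\beta$. Let $\phi_1,\dots,\phi_r$ be the
coordinates of an embedding of $Y$ in $\R^r$, and let $(e_i)$ be the standard basis of
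$\R^k$. Subdivide the path finely. The difference of two consecutive forms is then
$\sum c_{ia}\,e_i\,d\phi_a$, where the $c_{ia}$ have $C^1$-norm less than a given
$\varepsilon$ near $K$. Write
$$c_{ia}\,d\phi_a=(2\varepsilon+c_{ia})\,d\phi_a+2\varepsilon\,d(-\phi_a)$$
and add these $2kr$ terms one at a time. For small $\varepsilon$, the resulting polygonal
path consists of contact $p$-spheres near $K$. By induction it is enough to treat the case
$$\beta'=\beta+c\,e_i\,d\phi,\qquad c>0,$$
where the whole segment from $\beta$ to $\beta'$ consists of contact $p$-spheres near $K$.

Choose a unit vector $u\in E$ and consider the spiral
$$w=\sqrt{2c/N}\,\big(\cos(N\phi)\,u+\sin(N\phi)\,J_iu\big),$$
a map from a neighborhood of $K$ in $Y$ to $E$. The Clifford relations give
$\Omega_E(u,J_iu)=e_i$, and therefore, with no error term,
\begin{equation}\label{spiral}
w^*\theta_E=c\,e_i\,d\phi=\beta'-\beta .
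\end{equation}
For large $N$ the map $w$ is uniformly small. So there is a diffeomorphism $\Psi$ of $M$,
supported in the region where $\alpha=\beta+\theta_E$, with $\Psi(x,y)=(x,y+w(x))$ near $K$.
There we have
$$\Psi^*\alpha=\beta'+\theta_E+\tfrac12\big(\Omega_E(w,dy)+\Omega_E(y,dw)\big).$$

It remains to remove the last term, whose differential is large. Define
$\hat w:\hT Y\to E$ by $\hat w=dw+\frac12w\,dt$. Then (\ref{spiral}) gives
$\hat w^*\Omega_E=\sigma(\beta'-\beta)$. For $0\leq s\leq1$ consider the symbol on
$\hT Y\oplus E$ given by
$$\Omega^s\big((a,v),(a',v')\big)=\sigma(\beta')(a,a')+\Omega_E(v,v')
+s\,\Omega_E(\hat wa,v')+s\,\Omega_E(v,\hat wa').$$
Along $Y$ we have $\Omega^1=\sigma(\Psi^*\alpha)$ and $\Omega^0=\sigma(\beta'+\theta_E)$, and
all $\Omega^s$ restrict to $\sigma(\beta')$ on $\hT Y$. Completing the square, we find
$$\Omega^s\big((a,v),(a',v')\big)=\sigma\big(s^2\beta+(1-s^2)\beta'\big)(a,a')
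+\Omega_E\big(v+s\hat wa,\;v'+s\hat wa'\big).$$
Thus $\Omega^s$ is isomorphic to the direct sum of two regular symbols, whatever the size of
$\hat w$. Lemma \ref{germ}, applied to $\Psi^*\alpha$, finishes the proof.
\finthm

\section{Existence of contact $2$-spheres}\label{two}

Let $W^{2n}$ be a handlebody of index $\leq j$ with $j<n$, and put $M=\partial W$. The pair
$(W,M)$ is $(2n-j-1)$-connected, so the inclusion $M\to W$ has a right homotopy inverse.
Hence the conditions on $\hT M=TW|_M$ in the next two theorems hold if and only if they hold
for $TW$.

\begin{theorem}\label{thmtwo} ---
Let $M$ be the boundary of a $2n$-dimensional handlebody of index $\leq n-3$. There is a
contact $2$-sphere on $M$ if and only if $TM\oplus\R$ admits the structure of a quaternionic
vector bundle.
\end{theorem}

{\bf Proof (necessary part):} Let $\Omega=\sigma(\alpha)$ and define $A$ by
$\Omega_2=\Omega_1(A\,\cdot\,,\cdot\,)$. This endomorphism is self-adjoint for $\Omega_1$ and
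has no real eigenvalue. Let $I$ act by $\pm\sqrt{-1}$ on the generalized eigenspaces of $A$,
according to the sign of the imaginary part of the eigenvalue. It is a real endomorphism of
square $-1$, and at each point it is a polynomial in $A$. So it is also self-adjoint, and
$\Omega_1-\sqrt{-1}\,\Omega_1(I\,\cdot\,,\cdot\,)$ is a complex symplectic form on
$(\hT M,I)$. The structure group now reduces to the maximal compact subgroup $Sp(n/2)$ of the
complex symplectic group. The converse is proved in paragraph \ref{constr}.
\finthm

Only two of the three forms were used here. For these manifolds, the existence of a contact
circle therefore implies that of a contact $2$-sphere.

\section{Existence of contact $p$-spheres}\label{allp}

Let $L$ be the tautological line bundle over $\R P^k$.

\begin{theorem}\label{thmp} ---
Let $W$ be a $2n$-dimensional handlebody of index $\leq j$, let $M=\partial W$ and let
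$d=d(p)$.
\begin{description}
\item[a)] Suppose that $W$ is parallelizable and $j\leq n-d+1$. Then $M$ carries a contact
$p$-sphere if and only if $d$ divides $2n$, that is, if and only if $\sph^{2n-1}$ carries one.
\item[b)] Suppose that $j<2n/d$. Then $M$ carries a contact $p$-sphere if and only if
\begin{equation}\label{KO}
(TM\oplus\R)\otimes(L-1)=0\quad\textrm{in }KO(M\times\R P^{p+1}).
\end{equation}
\end{description}
\end{theorem}

{\bf Proof (necessary part):} Choose a metric on $\hT M$ and write
$\sigma(\alpha)_\lambda=\la A_\lambda\,\cdot\,,\cdot\,\ra$. For $\lambda\neq0$ the operator
$A_\lambda$ is skew and invertible. So $\lambda_0+A_\lambda$ is invertible for all
$(\lambda_0,\lambda)\neq0$. As it is linear in $(\lambda_0,\lambda)$, it defines an
isomorphism $\hT M\otimes L\to\hT M$, which proves (\ref{KO}). The class $L-1$ has order $d$
in $KO(\R P^k)$ by \cite{Ad}, so (\ref{KO}) implies that $d$ divides $2n$.
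\finthm

Part b) applies to $B\times\sph^N$ for every closed connected manifold $B$ and all large $N$.
Part a) shows that the bound on $p$ coming from Adams' theorem, attained in \cite{Ze} on the
standard spheres, is compatible with very general topology.

\begin{cor} ---
Let $n$ be even and not a power of $2$. Every finitely presented group is the fundamental
group of a closed $(2n-1)$-manifold with a contact $p$-sphere, where $p$ is the largest value
possible in this dimension.
\end{cor}

Indeed, for that $p$ the number $d$ is the largest power of $2$ dividing $2n$. So $2n\geq3d$,
and a) applies to a regular neighborhood in $\R^{2n}$ of any finite connected $2$-complex.

\section{Construction by surgery}\label{constr}

\begin{prop}\label{surg} ---
Let $K^{2m-1}\subset(M,\alpha)$ be stabilized by $E$, where $m\geq2$. Let $X$ be obtained from
$K\times[0,1]$ by attaching a handle of index $j$, $1\leq j\leq m$, to the interior of
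$K\times\{1\}$. Denote by $K'\subset M'$ the result of the corresponding surgery on
$K\subset M$, the framing in $M$ being completed by $E$. Suppose that $\sigma(\alpha|_K)$ is
homotopic to the restriction of a regular symbol $\Omega$ of type $j$ on $TX$.

Then $M'$ carries a contact $p$-sphere $\alpha'$ for which $K'$ is stabilized by $E$ and
$\sigma(\alpha'|_{K'})$ is homotopic to the restriction of $\Omega$.
\end{prop}

{\bf Proof:} Let $G$ be a module as in the definition of type $j$, and let $T\subset G$ be
isotropic of dimension $j$. Identify the handle with
$H=\{|x|\leq1,\ |y|\leq1\}\subset T\oplus T^\perp$ by a linear isometry, the attaching region
being $\{|x|=1\}$. For the right choice of orientation, $\Omega$ is homotopic to $\Omega_G$ at
the center of $H$. As $H$ is contractible, we may assume that $\Omega=\Omega_G$ on $H$.

By (\ref{signs}) and Lemma \ref{liouv}, the form $\eta_G$ induces a contact $p$-sphere
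$\gamma$ on the attaching region, and $\Omega_G$ is joined to $\sigma(\gamma)$ by a segment
of regular symbols. Moving along this segment, we change $\Omega$ over $Y$ into a regular
symbol $\Omega'$ which equals $\sigma(\gamma)$ near $A=\{|x|=1,\ |y|\leq\frac12\}$. The
attaching sphere has codimension $2m-j\geq2$, so $Y\setminus A$ is connected. The relative
form of Gromov's theorem gives a contact $p$-sphere $\beta'$ on $Y$ which equals $\gamma$ near
$A$, and whose symbol is homotopic to $\Omega'$ relative to $A$. This symbol is also homotopic
to $\sigma(\alpha|_Y)$. So, by the parametric form, $\beta'$ and $\alpha|_Y$ are joined by a
path of contact $p$-spheres.

By Theorem \ref{deform} we may now assume that $\alpha=\beta'+\theta_E$ near $K$. Let $z$ be
the coordinate of $E$ and put $\rho=|(y,z)|$. For small $\varepsilon$, a neighborhood of the
attaching sphere in $M$ is the hypersurface $\{|x|=1,\ \rho<2\varepsilon\}$ of $G\oplus E$,
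with the form induced by $\eta_{G\oplus E}$.

In the quadrant with coordinates $(|x|,\rho)$, take a smooth curve which starts horizontally
at $(0,\varepsilon/2)$, along which both coordinates are non-decreasing, and which runs along
$|x|=1$ for $\rho\geq\varepsilon$. It defines a hypersurface $\Sigma\subset G\oplus E$. By
(\ref{signs}), all Liouville fields of $\eta_{G\oplus E}$ are positively transverse to
$\Sigma$. Replacing the above neighborhood by $\Sigma\cap\{\rho<2\varepsilon\}$ gives $M'$
together with a contact $p$-sphere $\alpha'$.

The new part of $K'$ lies in $\Sigma_0=\Sigma\cap\{z=0\}$. Along $\Sigma_0$ we have
$T\Sigma=T\Sigma_0\oplus E$ and $\sigma(\alpha')=\sigma(\eta_G|_{\Sigma_0})\oplus\Omega_E$. So
$K'$ is stabilized by $E$. Finally, $\sigma(\alpha'|_{K'})$ is homotopic to the symbol which
equals $\sigma(\eta_G|_{\Sigma_0})$ on the new part and $\Omega'$ on the rest. By Lemma
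\ref{liouv}, the segment from this symbol to $\Omega$ is regular.
\finlem

\begin{theorem}\label{product} ---
Let $X^{2m}$ be a handlebody of index $\leq j$, where $m\geq2$ and $j\leq m$. If $TX$ has a
regular symbol of type $j$, then $\partial(X\times D^d)$ carries a contact $p$-sphere.
\end{theorem}

{\bf Proof:} We may suppose that there is only one $0$-handle. Identify it with the unit ball
of a module $G$, in such a way that the given symbol is homotopic there to $\Omega_G$. Let $M$
be the unit sphere of $G\oplus\Delta$ with the form $\theta_{G\oplus\Delta}$, and let $K$ be
the unit sphere of $G$ with a small open ball removed. Then $K$ is stabilized by $\Delta$.

After an isotopy, each successive handle of $X$ misses the removed ball. A symbol of type $j$
also has every smaller type, so Proposition \ref{surg} applies to all the handles in turn.
The surgeries which it performs on $M$ are those given by the handles of $X\times D^d$.
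\finthm

The next lemma is standard (compare \cite{Wa}).

\begin{lemma}\label{destab} ---
Let $W^{2n}$ be a handlebody of index $\leq j$, and let $\max(j,2)\leq m<n$. Then $W$ is
diffeomorphic to $X^{2m}\times D^{2n-2m}$ for a handlebody $X$ of index $\leq j$.
\end{lemma}

{\bf Proof:} Start from a single $0$-handle. Suppose that a handle of index $i\leq j$ is
attached to $W_0=X_0\times D^{2n-2m}$. The pair $(X_0,\partial X_0)$ is $(j-1)$-connected and
the pair $(W_0,\partial W_0)$ is $(j+1)$-connected. So the attaching map is homotopic to a map
into $\partial X_0$, which we can take to be an embedding because $2(i-1)<2m-1$. The two
embeddings into $\partial W_0$ are isotopic because $2i<2n-1$. The normal bundle in
$\partial X_0$ is stably trivial of rank $2m-i>i-1$, hence trivial. As
$\pi_{i-1}O(2m-i)\to\pi_{i-1}O(2n-i)$ is onto, the given framing comes from a framing in
$\partial X_0$.
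\finlem

{\bf Proof of Theorems \ref{thmtwo} and \ref{thmp} (sufficient part):} In all cases $d$
divides $2n$. If $j=0$ then $M$ is the unit sphere of a module, so let $j\geq1$. Write
$2m=2n-d=\mu d$. The hypotheses give $m\geq\max(j,2)$, so $W=X\times D^d$ by Lemma
\ref{destab}. By Theorem \ref{product} we only need a regular symbol of type $j$ on $TX$.
Since $X$ has the homotopy type of a $j$-complex and $2m>j$, it is enough to find such a
symbol on a bundle of rank $2m$ which is stably isomorphic to $TX$.

For Theorem \ref{thmp}~a), take the trivial bundle whose fibre is the module in {\it ii)} of
paragraph \ref{ex}. It has type $(\mu-1)\frac d2+1=n-d+1$.

For Theorem \ref{thmtwo} we have $d=4$ and $\Delta=\mathbb H$. A quaternionic bundle of real
rank greater than $j$ over $X$ splits off a trivial quaternionic line, and
$4\lceil\mu/2\rceil\geq m\geq j$. So the quaternionic bundle $TW$ is the sum of a trivial
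bundle and of a bundle $U$ of quaternionic rank $\lceil\mu/2\rceil$. By {\it ii)}, the bundle
$U\oplus\bar\Delta^{\lfloor\mu/2\rfloor}$ has type $n-3$.

For Theorem \ref{thmp}~b) we use M.~Karoubi's computation of the $K$-theory of real projective
bundles (\cite{Ka}, Theorem 3.2 and its proof). For the trivial bundle of rank $k+1$ it gives
an exact sequence
$$K^{\rm mod}(X)\longrightarrow KO(X)\oplus KO(X)\longrightarrow KO(X\times\R P^k).$$
Here $K^{\rm mod}(X)$ is the Grothendieck group of bundles of modules in our sense
(equivalently, of graded Clifford modules with $k+1$ generators), and the maps are
$U\mapsto(U,U)$ and $(a,b)\mapsto a-bL$. By (\ref{KO}), the class of $TW$ is thus a difference
of two bundles of modules. Every bundle of modules is a summand of a trivial one, so $TX$ is
stably isomorphic to a bundle of modules $U$.

After changing the signs of the $J_i$ on one isotypic component if necessary, we have
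$U=\zeta\otimes_{\mathbb F}\Delta$. Here $\mathbb F={\rm End}(\Delta)$ is $\R$, $\mathbb C$ or
$\mathbb H$, and $\zeta$ is an $\mathbb F$-vector bundle. As $\mu=2n/d-1\geq j$, we can add or
remove trivial lines until $\zeta$ has rank $\mu$. By {\it i)}, the bundle $U$ then has
type~$j$.
\finthm

\section{Plumbing}\label{plumb}

The sphere along which a handle of index $n$ is attached leaves no room for a normal module
once it is isotropic. We produce homology in degree $n$ by plumbing instead.

Let $F$ be an irreducible complex Clifford module, regarded as a module in our sense. It has
an orthogonal complex structure commuting with the $J_i$, and its real dimension is
$$\delta=\delta(p)=2^{\lceil p/2\rceil+1}.$$
Thus $\delta(2)=4$. Let $n=l\delta$ with $l\geq2$, put $m=n-\delta$, and regard
$\R^n=F'\oplus F$ as a module, where $F'=F^{l-1}$.

Let $Q_1,\dots,Q_r$ be closed connected oriented parallelizable $n$-manifolds. Let $P$ be a
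connected plumbing of the trivial bundles $Q_a\times D^n$ in which all intersections are
positive. Self-plumbings are allowed.

\begin{prop}\label{plumbing} ---
Let a complex be obtained from $P$ by successively attaching finitely many cells of dimensions
between $2$ and $m$. Then these cells can be realized by handles in such a way that the
resulting manifold $W'$ is parallelizable and $\partial W'$ carries a contact $p$-sphere.
\end{prop}

{\bf Proof:} \emph{A contact $p$-sphere on $M=\partial P$.} On each $Q_a$ choose an oriented
coframe $e:TQ_a\to\R^n$. After a homotopy and a rescaling, $e=dq$ on a coordinate ball $D_a$
of large radius. Place the plumbing points in $D_a\cap F'$, far from each other and from
$\partial D_a$. On $Q_a\times\R^n$, with fibre coordinate $v$, put
$$\theta_\lambda=\la J_\lambda v,e\ra,\qquad
d\theta_\lambda=\la J_\lambda dv\wedge e\ra+b_\lambda,\qquad
b_\lambda=\la J_\lambda v,de\ra .$$
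The first term of $d\theta_\lambda$ pairs the fibre non-degenerately with $TQ_a$. So $d\theta$
is regular, and it remains so if $b$ is replaced by any other symbol which has the fibres in
its kernel. All Liouville fields are equal to $v\partial_v$.

Near each plumbing point, center the coordinate $q$ at that point and subtract
$d\big(\chi(|q|)\la J_\lambda v,q\ra\big)$ from $\theta_\lambda$. Here $\chi$ is
non-increasing, equal to $\frac12$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $|\lambda|=1$
the new Liouville field satisfies
$$\tfrac12Z_\lambda|v|^2=(1-\chi)|v|^2-\frac{\chi'}{|q|}\la J_\lambda v,q\ra^2
\geq\tfrac12|v|^2 .$$
For $|q|\leq1$ it is radial, and
$\theta_\lambda=\frac12(\la J_\lambda v,dq\ra+\la J_\lambda q,dv\ra)$ is invariant under the
exchange of $q$ and $v$. We plumb the sets $\{|v|\leq\frac12\}$ by this exchange, which
creates positive intersections, and we round the corners using a function of $|q|$ and $|v|$.
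By Lemma \ref{liouv}, $\alpha=\theta|_M$ is a contact $p$-sphere.

\emph{Splitting the symbol.} Make $E=F\oplus F$ and $G=F'\oplus F'$ into modules by
$J_i(v,q)=(J_iq,J_iv)$. Their symbols are $\la J_\lambda dv\wedge dq\ra$, and $G$ has an
isotropic subspace of dimension $m$. The coframes $(dv,e)$ split $TP$ as
$\mathcal G\oplus\mathcal E$, a sum of bundles of modules with fibres $G$ and $E$. Both are
pulled back from the plumbing graph, with the exchange as transition map. The exchange is
joined to the identity by module automorphisms, since its $(-1)$-eigenspace can be rotated by
the complex structure. So we can trivialize $\mathcal G$ and $\mathcal E$ as bundles of
modules. This frames $P$.

Let $M_1\subset M$ be the set where $v\in F'$, with the additional condition $q\in F'$ over
the interiors of the balls $D_a$. Along $M_1$ the bundle $\mathcal E$ is tangent to $M$.
Identify $\partial_t$ with an outward normal field which lies in $\mathcal G$ along $M_1$ and
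equals $v\partial_v$ outside the balls. We claim that, along $M_1$,
\begin{equation}\label{split}
\sigma(\alpha)\simeq\sigma(\alpha)|_{\mathcal G}\oplus\Omega_E\ \textrm{ relative to }
\mathcal G,\qquad\textrm{and}\qquad\sigma(\alpha)|_{\mathcal G}\simeq\Omega_G,
\end{equation}
both by linear homotopies. Outside the balls we have
$\sigma(\alpha)=\Omega_G\oplus\Omega_E+b$, and the homotopies only change $b$. Over the balls,
$M_1$ is the fixed set of the involution which acts by $-1$ on $F\oplus F$. This involution
preserves $\alpha$, so the first homotopy is constant there. The second one is regular by
Lemma \ref{liouv}, applied to the fixed set.

\emph{A stabilized submanifold.} The set $M_1$ contains a copy of each
$Q_a\setminus{\rm int}\,D_a$, and an arc through each plumbing region joining the
corresponding copies. Up to homotopy, $P$ is obtained from this union by attaching $n$-cells.
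So $M_1$ contains a connected complex $C$ of dimension $m-1$ such that $C\to P$ is
$(m-1)$-connected.

Over $C$ the bundle $H=\mathcal G\cap TM$ is stably trivial of rank $2m-1$, hence trivial. Let
$Y$ be an open regular neighborhood of a copy of $C$ in $\R^{2m-1}$. The retraction $Y\to C$
is covered by a fibrewise isomorphism $TY\to H$. Let $\mathcal U$ be a small neighborhood of
$\{H_x\,|\,x\in C\}$ in the Grassmann bundle of $M$, with a retraction onto this set. Gromov's
theorem gives an immersion $Y\to M$ with tangent planes in $\mathcal U$, which is homotopic
within $\mathcal U$ to the formal one. We perturb it so that it is injective on $C$, and we
shrink $Y$ so that it is embedded. Let $K\subset Y$ be a compact regular neighborhood of $C$.

The retraction of $\mathcal U$ assigns to $x'\in Y$ a nearby point $x\in C$. Choose
isomorphisms $\hT_{x'}M\to\hT_xM$, close to the identity and continuous in $x'$, which preserve
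$\partial_t$ and $TM$ and send $\hT_{x'}Y$ to $\mathcal G_x$. They identify $\hT Y$ with $G$ and
the normal bundle of $Y$ with $E$. They send $\sigma(\alpha)_{x'}$ to
$\sigma(\alpha)_x+\Theta$, where $\Theta$ is as small as we wish if $\mathcal U$ is small.
Regularity is an open condition and $C$ is compact, so the linear homotopies (\ref{split})
remain regular for $\sigma(\alpha)_x+\Theta$. We have thus obtained the following situation,
with $W_0=P$:
\begin{itemize}
\item $K\subset\partial W_0$ is stabilized by $E$, and $K\to W_0$ is $(m-1)$-connected;
\item $\hT K$ has a trivialization in which $\sigma(\alpha|_K)$ is homotopic to $\Omega_G$, and
whose sum with $E$ extends to a framing of $W_0$.
\end{itemize}

\emph{Attaching the handles.} This situation reproduces itself. The attaching map of a
$j$-cell, $j\leq m$, is homotopic to an embedding of $\sph^{j-1}$ in the interior of $K$. Its
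normal bundle is trivial. As $\pi_{j-1}O(2m-j)\to\pi_{j-1}O(2m)$ is onto, it has a framing for
which the trivialization of $\hT K$ extends over the trace $X$ of the surgery. We apply
Proposition \ref{surg} to the constant symbol $\Omega_G$ on $X$, which has type $m$. The new
manifold $W_1$ is framed, the map $X\to W_1$ is $(m-1)$-connected, and $K'\to X$ is
$(2m-j-1)$-connected. So $K'\subset\partial W_1$ has both properties, and we can continue with
the next cell.
\finlem

\section{Handles of middle index and exotic spheres}\label{middle}

A homology class is \emph{stably spherical} if it is the image of the fundamental class of a
closed stably parallelizable manifold. By Serre's theorem, every class has a positive multiple
with this property.

\begin{theorem}\label{thmmid} ---
Let $\delta=\delta(p)$ and $n=l\delta$ with $l\geq4$. Let $W^{2n}$ be a $\delta$-connected
parallelizable handlebody of index $\leq n$.
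\begin{description}
\item[a)] The boundary $\partial W$ has the rational homotopy type of a closed simply connected
manifold which carries a contact $p$-sphere.
\item[b)] Suppose that $H_i(W)$ is torsion free for $i\geq n-\delta$ and consists of stably
spherical classes for $i>n-\delta$. Then $\partial W$ itself carries a contact $p$-sphere.
\end{description}
\end{theorem}

{\bf Proof:} We prove both parts together. Bases and equivalences are understood over
$\mathbb Q$ in case a) and over $\mathbb Z$ in case b). As before, $m=n-\delta$.

The intersection form of $W$ is even. An interior connected sum with $\sph^n\times\sph^n$
changes neither the boundary nor the hypotheses. So we may assume that $H_n(W)$ contains a
primitive class $u_1$ with $u_1\cdot u_1=2$. Complete it to a basis and add a large multiple of
$u_1$ to the other elements. After passing to positive multiples in case a), we get a basis
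$u_1,\dots,u_r$ of stably spherical classes with $u_a\cdot u_b>0$ for all $a,b$.

Represent each $u_a$ by a closed stably framed manifold $Q_a\to W$. For $m<i<n$, represent a
basis of $H_i(W)$ in the same way by manifolds $V^i\to W$. All these manifolds have dimension
at least $2\delta+2$, so framed surgery makes them $\delta$-connected. Replace $Q_1$ by its
connected sum with all the products $V^i\times\sph^{n-i}$, each mapped to $W$ through $V^i$.

The Euler characteristics of the $Q_a$ are even. We make them zero by connected sums with
copies of $\sph^{\delta+1}\times\sph^{n-\delta-1}$ or $\sph^{\delta+2}\times\sph^{n-\delta-2}$,
mapped to a point. A closed connected stably parallelizable manifold of even dimension and
Euler characteristic zero is parallelizable, so the $Q_a$ are now parallelizable.

Plumb $Q_a$ with $Q_b$ at $u_a\cdot u_b$ points for $a\neq b$, and with itself at
$\frac12u_a\cdot u_a$ points. This gives a manifold $P$ as in paragraph \ref{plumb} and a map
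$f:P\to W$ which preserves intersection numbers. By the K\"unneth formula and Poincar\'e
duality on the $Q_a$:
\begin{itemize}
\item for $i>m$, the group $H_i(P)$ is free and $f$ maps a basis of it to a basis of $H_i(W)$;
\item $H_m(P)=0$;
\item $H_{m-1}(P)$ is torsion free, because $H_\delta(Q_a)=0$.
\end{itemize}
The group $\pi_1(P)$ is free. We kill it by $2$-cells attached along a basis, which does not
affect homology in degrees $\geq2$. The relative groups $H_i(f)$ vanish for $i>m$, with the
relevant coefficients, and in case b) the group $H_m(f)$ is free. By the relative Hurewicz
theorem, we can attach finitely many further cells of dimensions between $2$ and $m$ so that $f$
extends to an equivalence. Proposition \ref{plumbing} now yields a simply connected
parallelizable handlebody $W'$ of index $\leq n$, a contact $p$-sphere on $\partial W'$, and an
equivalence $f:W'\to W$ which preserves intersection numbers.

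We claim that $f$ is homotopic to an embedding into the interior of $W$. The group
$H_{n-1}(W')=H_{n-1}(P)$ is free. So, by \cite{Sm}, $W'$ has a handle decomposition whose
$n$-handles represent a basis of $H_n(W')$. Let $W''$ be the union of the lower handles. As
both manifolds are parallelizable, $f$ is homotopic to an immersion. By general position, and
after shrinking $W'$ towards its spine, this immersion embeds $W''$ and sends the cores of the
$n$-handles into the closure of the complement of $f(W'')$. That complement is simply connected.

The algebraic number of intersection points of two cores is the difference between the
intersection numbers of the corresponding classes in $W$ and in $W'$. Since $n$ is even, the
algebraic number of double points of one core is half of the analogous difference. All these
numbers vanish. The Whitney trick makes the cores disjointly embedded by a regular homotopy
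relative to their boundaries, and the normal framings are carried along. This proves the claim.

The closure of $W\setminus W'$ is a simply connected cobordism between the simply connected
manifolds $\partial W'$ and $\partial W$. By excision and Lefschetz duality, the inclusions of
both ends are equivalences. This proves a). In case b), the $h$-cobordism theorem shows that
$\partial W$ is diffeomorphic to $\partial W'$.
\finthm

In the two corollaries we keep the assumption $n=l\,\delta(p)$ with $l\geq4$. The first one is
an analogue for contact $p$-spheres of the theorem of Geiges \cite{Ge} on highly connected
manifolds.

\begin{cor} ---
Every closed $(n-2)$-connected $(2n-1)$-manifold which bounds a parallelizable manifold carries
a contact $p$-sphere. In particular, this holds for all the exotic spheres in $bP_{2n}$.
\end{cor}

{\bf Proof:} By framed surgery \cite{KM}, the manifold bounds an $(n-1)$-connected
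parallelizable manifold $W$. By \cite{Sm}, $W$ is a ball with $n$-handles attached, and Theorem
\ref{thmmid}~b) applies.
\finlem

\begin{cor} ---
Let $M^{2n-1}$ be $\delta(p)$-connected and bound a handlebody of index $\leq n$, for instance a
Stein domain. Then $M$ has the rational homotopy type of a closed manifold which carries a
contact $p$-sphere.
\end{cor}

{\bf Proof:} Let $M\to B$ be the Postnikov section which keeps the homotopy groups of degree
$\leq n-2$. It extends over the handlebody, so it kills the fundamental class of $M$. Framed
bordism and homology agree rationally. Hence there is a closed stably framed manifold $M'$ with
a map of non-zero degree to $M$, such that $M'\to B$ is framed null-bordant. By rational surgery
in odd dimensions (see \cite{Ba}), we may assume that $M'\to M$ is an $(n-1)$-connected rational
equivalence.

Let $W\to B$ be a framed null-bordism, made $n$-connected by surgery. Then $W$ is
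$\delta$-connected and the pair $(W,M')$ is $(n-1)$-connected. By \cite{Sm}, $W$ is a handlebody
of index $\leq n$, and Theorem \ref{thmmid}~a) applies.
\finlem

For $p=2$, this covers all $4$-connected Stein fillable manifolds of dimension $8l-1\geq31$.

\vspace{0.4cm}
{\bf Remark:} We do not claim that these contact $p$-spheres are taut or round in the sense of
\cite{GG1,Ze}. All our manifolds bound handlebodies of at most middle index. The method
therefore says nothing about aspherical manifolds, and it does not decide whether the $7$-torus
carries a contact $2$-sphere.

\end{document}
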